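# The capillary $L_p$-curvature problem for $1-k<p<k+1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Ivaki solved the even capillary $L_p$-curvature problem for $\sigma_k$, $k<n$, when $1<p<k+1$. We solve it for $1-k<p<k+1$, for every acute contact angle and under a weaker symmetry assumption. We prove the same result for closed hypersurfaces. The a priori estimate behind both results fails at $p=1-k$. We also show that existence can fail for obtuse angles.

## 1. Introduction

Let $1\le k<n$, and let $E_1,\dots,E_{n+1}$ be the standard basis of $\mathbb R^{n+1}$. We treat two settings together.

* **Capillary case:** $\theta\in(0,\pi/2)$ and $D=\{x\in\mathbb S^n:x_{n+1}\ge\cos\theta\}$, with outer unit conormal $\mu$.
* **Closed case:** $D=\mathbb S^n$, and all boundary conditions are void.

Write $\tau[u]=\nabla^2u+ug$, where $g$ is the round metric. Given $0<\phi\in C^\infty(D)$, a *solution* is a positive function $s\in C^\infty(D)$ such that $\tau[s]>0$ and
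$$
\phi\,s^{p-1}\sigma_k(\tau[s]^{-1})=1\ \text{ in }D,\qquad s_\mu=\cot\theta\,s\ \text{ on }\partial D. \tag{1}
$$
Such an $s$ is the support function of a smooth, strictly convex hypersurface $\Sigma$ whose principal curvatures satisfy $\phi s^{p-1}\sigma_k(\kappa)=1$. The hypersurface is either closed, or lies in the upper half-space and meets its boundary at the angle $\theta$ [MWWX, Lemma 2.4 and Proposition 2.6]. Up to a translation of the cap $D$, this is the problem of [HI26].

Call a group $\Gamma$ *admissible* if it is a subgroup of $O(n)$ fixing no nonzero vector of $\mathbb R^n$ (capillary case), or a subgroup of $O(n+1)$ fixing no nonzero vector of $\mathbb R^{n+1}$ (closed case). Here $O(n)$ acts on the first $n$ coordinates. *Even* means invariant under $\Gamma=\{\pm I\}$.

### Previous results

In the capillary case, Mei, Wang and Weng solved (1) for even $\phi$ when $p=1$ [MWW1]. They solved it for all $\phi$ when $p>k+1$, and treated the eigenvalue problem $p=k+1$ [MWW2]. For even $\phi$ and $1<p<k+1$ they first needed an extra restriction on the angle, which Hu and Ivaki removed [HI26, Theorem 1.1]. Hu, Hu and Yang [HHY] gave another proof of the $C^0$ estimate in that range. The revised version of [MWW2] covers curvature quotients, again for $p\ge1$.

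In the closed case, existence is due to Guan and Guan [GG] for $p=1$ and group-invariant data, to Guan, Ren and Wang [GRW] for $p>k+1$, and to Hu and Ivaki [HI24] for $1<p<k+1$ and even data. For constant $\phi$ and $1-k\le p<1$, closed solutions are spheres [GLM].

For $k=n$ the problem is variational, and exponents $p<1$ have been treated; see the introduction of [MWW2]. For $k<n$, I know of no earlier existence theorem for general even data at any $p<1$, in either setting.

### New results

**Theorem 1.** *Let $1\le k<n$ and $1-k<p<k+1$, and let $\Gamma$ be admissible. In the capillary case, for every $\theta\in(0,\pi/2)$, and in the closed case, problem (1) has a $\Gamma$-invariant solution for every positive, smooth, $\Gamma$-invariant $\phi$.*

The range $1-k<p<1$ is new in both settings, already for even data. For $1<p<k+1$, Theorem 1 also weakens the symmetry assumption of [HI26, HI24]. For instance, threefold rotational symmetry suffices for capillary surfaces in $\mathbb R^3$. For $p<1$ the solutions are self-similar shrinkers of the flow with normal speed $(\phi(\nu)\sigma_k)^\beta$, where $\beta=1/(1-p)$, and every power $\beta>1/k$ is covered.

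Theorem 1 rests on the following estimate.

**Theorem 2.** *Let $\delta>0$ and $|p-1|\le k-\delta$. Every solution that is invariant under an admissible group satisfies*
$$C^{-1}\le s\le C,\qquad C^{-1}g\le\tau[s]\le Cg,$$
*where $C$ depends only on $n,k,\theta,\delta$ and a bound for $\|\log\phi\|_{C^2}$.*

The next theorem concerns the sharpness of the hypotheses.

**Theorem 3.** *Let $1\le k<n$.*

1. *For $p=1-k$, in both settings, there are even data $\phi_j$ converging smoothly to a positive function, with even solutions $s_j$ such that $\max s_j\to\infty$.*
2. *In the closed case, Theorem 1 is false for $p=1-k$ and $\Gamma=O(1)\times O(n)$.*
3. *For $p=1$ and every $\theta\in(\pi/2,\pi)$, there is a smooth, positive, rotationally symmetric $\phi$ for which no strictly convex $\theta$-capillary hypersurface satisfies $\phi(\nu)\sigma_k(\kappa)=1$.*

Part 3 disproves the expectation, stated after Theorem 1.1 of [MWW1], that existence for $p=1$ persists for obtuse angles. In the capillary case at $p=1-k$ we prove only loss of compactness, not nonexistence.

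### Method

For $p<1$ we apply the maximum principle to $\eta\lambda_1$, where $\lambda_1$ is the largest principal radius and $\eta$ is a small perturbation of $s$. The product $s\lambda_1$ appears in the isotropic uniqueness proofs of [BCD, GLM]. The new ingredient is the perturbation, which is built from the John ellipsoid of the solution itself. A volume estimate with a logarithmic gain shows that, if the body is very eccentric, the perturbation dominates the errors caused by $\phi$ and by the boundary.

## 2. Preliminaries

Put $\alpha=1-p$, so that $|\alpha|\le k-\delta$. In Sections 2–5, $s$ is a solution as in Theorem 2. The constants $c,C$, and those implicit in $\lesssim$, $\gtrsim$, $\approx$, depend only on the data listed there.

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\tau=\tau[s]$, with orthonormal eigenvectors $e_i$, and let $\kappa_i=1/\lambda_i$. The equation reads
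$$F(\tau):=-\log\sigma_k(\tau^{-1})=\log\phi-\alpha\log s. \tag{2}$$
In this frame $F^{ij}=\partial F/\partial\tau_{ij}$ is diagonal, and
$$F^{ii}=\frac{P_i}{\lambda_i},\qquad P_i:=\frac{\kappa_i\,\sigma_{k-1}(\kappa|i)}{\sigma_k(\kappa)}.$$
We have $P_j-P_i=(\kappa_j-\kappa_i)\sigma_{k-1}(\kappa|ij)/\sigma_k$, and the largest monomial of $\sigma_k$ is $\kappa_{n-k+1}\cdots\kappa_n$. Hence
$$0<P_1\le\dots\le P_n\le1,\qquad\sum_iP_i=k,\qquad P_i\ge\tbinom nk^{-1}\ \text{ for }i>n-k. \tag{3}$$
Set
$$\mathcal F=\sum_iF^{ii},\qquad\mathcal Lu=F^{ij}u_{ij},\qquad Lu=F^{ij}\tau[u]_{ij}=\mathcal Lu+\mathcal Fu.$$
Then
$$Ls=k,\qquad\mathcal F\approx\kappa_n\gtrsim s^{\alpha/k}. \tag{4}$$

For any smooth $u$, the tensor $B=\tau[u]$ is Codazzi and satisfies
$$B_{jjii}=B_{iijj}+B_{jj}-B_{ii}. \tag{5}$$
Suppose also that $u_\mu=\cot\theta\,u$ on $\partial D$. Differentiating this twice tangentially, and using $\nabla_a\mu=\cot\theta\,e_a$, gives
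$$B_{a\mu}=0,\qquad B_{ab\mu}=\cot\theta\,(B_{\mu\mu}\delta_{ab}-B_{ab})\quad\text{on }\partial D, \tag{6}$$
where $a,b$ are tangential indices.

The hypersurface is parametrized by $X=\nabla s+sx$. We have $\nabla_iX=\lambda_ie_i$. The Codazzi equations and (2) give
$$\mathcal LX=\nabla\log\phi-\alpha\frac{\nabla s}{s}-kx. \tag{7}$$

## 3. The shape of a solution

Let $K$ be the convex body bounded by $\Sigma$, together with its flat base in the capillary case. Its support function $h_K$ equals $s$ on $D$. We use standard facts on convex bodies from [Sch].

**Lemma 4.** *After an orthogonal change of coordinates preserving $D$, there is a matrix $A=\operatorname{diag}(a_1,\dots,a_{n+1})$ with $a_1\ge\dots\ge a_{n+1}>0$ such that $s(x)\approx|Ax|$ on $D$ and*
$$\mathcal E\times\{0\}\subset K\subset\prod_{i=1}^{n+1}[-Ca_i,Ca_i],\qquad\mathcal E:=\Big\{z\in\mathbb R^n:\sum_{i\le n}z_i^2/a_i^2\le1\Big\}.$$

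*Proof.* In the closed case the John ellipsoid $J$ of $K$ is $\Gamma$-invariant, hence centred at $0$, and $J\subset K\subset(n+1)J$. Let the $a_i$ be its semiaxes.

In the capillary case let $\mathcal E$ be the John ellipsoid of the base $\Omega$, with semiaxes $a_1\ge\dots\ge a_n$. Again it is centred at $0$, and $\mathcal E\subset\Omega\subset n\mathcal E$. The highest point of $K$ is fixed by $\Gamma$, so it has the form $HE_{n+1}$. For $\omega\in\mathbb S^{n-1}$ we have
$$s(\sin\theta\,\omega,\cos\theta)=\sin\theta\,h_\Omega(\omega).$$
The corresponding supporting half-spaces show that $K\subset\Omega\times[0,H]$ and $H\le n\tan\theta\,a_n$. Since $K$ contains $\mathcal E\times\{0\}$ and $HE_{n+1}$, the claim holds with $a_{n+1}=\min(H,a_n)\approx H$. ∎

We write
$$R=a_1,\qquad r=a_{n+1},\qquad T=R/r.$$
Thus $r\lesssim s\le|X|\lesssim R$. Let $b_0\ge\dots\ge b_k=r$ be the $k+1$ smallest of the $a_i$, that is, $b_i=a_{n-k+1+i}$. Put $V=b_0\cdots b_k$.

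In the capillary case we also use the height $w=\langle X,E_{n+1}\rangle$. Since $\langle\nabla s,E_{n+1}\rangle=w-sx_{n+1}$, Lemma 4 and (7) give
$$0\le w\lesssim r,\quad|\mathcal Lw|\lesssim1\ \text{ in }D;\qquad w=0,\quad w_\mu=-\sin\theta\,\tau_{\mu\mu}\ \text{ on }\partial D. \tag{8}$$

The first inequality in the next lemma is due to Chou and Wang [CW]; see [MWW1] for a capillary version.

**Lemma 5.** *We have*
$$\max_D\lambda_1\gtrsim R^2/r,\qquad V^2\lesssim r^{k+1+p},\qquad V\gtrsim\big(1+\log(b_0/r)\big)\,b_0^{\,p}.$$

*Proof.* Over $\mathcal E$, the upper boundary of $K$ is the graph of a concave function $u$ with $0\le u\le C_0r$, which is smooth in the interior. The function $u+2C_0r\sum z_i^2/a_i^2$ attains its minimum at an interior point. At that point
$$-D^2u\le4C_0r\operatorname{diag}(a_i^{-2}),\qquad s\le u-z\cdot Du\lesssim r.$$
The ordered principal curvatures of a concave graph are at most the ordered eigenvalues of $-D^2u$. So at this point $\kappa_i\lesssim r/a_i^2$ for all $i$, and $s\approx r$. The case $i=1$ is the first inequality. The second follows from
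$$r^{1-p}\approx\sigma_k(\kappa)\lesssim\frac{r^k}{(b_0\cdots b_{k-1})^2}=\frac{r^{k+2}}{V^2}.$$

For the third, project $K$ onto $Z=\operatorname{span}(E_{n-k+1},\dots,E_{n+1})$. The support function of the projection $K|Z$ is $h_K|_Z$. On the relative interior of the totally geodesic set $D\cap Z$, its surface area measure therefore has density $\det(\tau|_{T(D\cap Z)})$. By eigenvalue interlacing, this density is at least
$$\lambda_{n-k+1}\cdots\lambda_n\ge1/\sigma_k(\kappa)=\phi s^{p-1}.$$
The formula $(k+1)\operatorname{vol}=\int h\,dS$ now gives
$$V\gtrsim\operatorname{vol}_{k+1}(K|Z)\gtrsim\int_{D\cap Z}s^p. \tag{9}$$

For $r\le t\le b_0$, let $U_t\subset Z$ consist of the unit vectors in the directions $(y_0,\dots,y_{k-1},1)$ with
$$\frac{ct}{2b_0}<|y_0|\le\frac{ct}{b_0},\qquad|y_i|\le c\min(1,t/b_i)\quad(1\le i\le k-1).$$
Here $c$ is fixed so small that $U_t\subset D$. On $U_t$ we have $s\approx t$, so
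$$\int_{U_t}s^p\approx m(t):=t^p\prod_{i=0}^k\min(1,t/b_i).$$
Now $m(b_0)=b_0^p$, and $m(r)=r^{k+1+p}/V\gtrsim V$ by the second inequality. Also $V\gtrsim m(b_0)$ by (9). Thus $m\gtrsim b_0^p$ at both endpoints of $[r,b_0]$. Since $\log m$ is a concave function of $\log t$, we get $m\gtrsim b_0^p$ on the whole interval.

The sets $U_t$ with $t=2^jr\le b_0$, $j\ge0$, are disjoint. Summing over them in (9) proves the third inequality. ∎

**Corollary 6.** *(a) If $p\ge0$, or if $T\lesssim1$, then $r\approx1$.*

*(b) If $\alpha>0$, then $b_1\cdots b_k\,R^\alpha\gtrsim\min(1,\alpha)\,(1+\log T)$.*

*Proof.* (a) Since $V\ge b_0r^k$, Lemma 5 gives $b_0^{1+p}r^k\lesssim V^2\lesssim r^{k+1+p}$. So under either hypothesis $b_0\approx r$, and $V\approx r^{k+1}$. Lemma 5 then gives $r^{k+1-p}\approx1$, and $k+1-p\ge\delta$.

(b) We have
$$b_1\cdots b_kR^\alpha=(R/b_0)^\alpha\,Vb_0^{-p}\gtrsim\big(1+\alpha\log(R/b_0)\big)\big(1+\log(b_0/r)\big).\qquad∎$$

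## 4. A maximum principle for the largest radius

**Lemma 7.** *Let $0<\eta\in C^\infty(D)$, and let $\eta\lambda_1$ attain its maximum at $x_0$.*

*(a) If $x_0$ is an interior point, then at $x_0$*
$$\lambda_1\frac{L\eta}{\eta}\le\alpha\frac{\lambda_1}{s}+k-\alpha-(\log\phi)_{11}+P_1\frac{\eta_1^2}{\eta^2}-\alpha\frac{s_1^2}{s^2}. \tag{10}$$

*(b) If $x_0\in\partial D$, then one of the following holds at $x_0$:*
$$\frac{\eta_\mu}{\eta}\ge\cot\theta\Big(1-\frac{\tau_{\mu\mu}}{\lambda_1}\Big)>0, \tag{11}$$
$$\lambda_1\mathcal F\le k-\alpha+\tan\theta\Big((\log\phi)_\mu+P_1\frac{\eta_\mu}{\eta}\Big). \tag{12}$$

*Proof.* Take any unit vector $\xi$ in the top eigenspace at $x_0$, and extend it by parallel transport along geodesics from $x_0$. Then $\eta\,\tau(\xi,\xi)$ has a maximum at $x_0$.

(a) Taking $\xi=e_1$ gives $\tau_{11i}=-\lambda_1\eta_i/\eta$ and
$$0\ge\frac1{\lambda_1}\sum_iF^{ii}\tau_{11ii}+\frac{\mathcal L\eta}{\eta}-2\sum_iF^{ii}\frac{\eta_i^2}{\eta^2}. \tag{13}$$
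If $i>1$ and $\lambda_i=\lambda_1$, then polarizing the first-order condition in $\xi$ gives $\tau_{1i1}=0$. Hence $\tau_{11i}=0$ for such $i$.

Write $F(\tau)=f(\lambda)$, so that $f_i=F^{ii}$. For symmetric $B$, the standard second derivative formula is
$$-F''[B,B]=-\sum_{i,j}f_{ij}B_{ii}B_{jj}+\sum_{i\ne j}\frac{f_j-f_i}{\lambda_i-\lambda_j}B_{ij}^2,$$
where the quotients are read as limits when eigenvalues coincide. The function
$$y\mapsto f(e^{y_1},\dots,e^{y_n})=-\log\sum_{|I|=k}\exp\Big(-\sum_{i\in I}y_i\Big)$$
is concave. This means that $-\sum f_{ij}B_{ii}B_{jj}\ge\sum f_iB_{ii}^2/\lambda_i$. In particular $f$ is concave, all the quotients are nonnegative, and $F$ is concave. If $\lambda_i<\lambda_1$, then $P_i\ge P_1$ is equivalent to
$$\frac{f_i-f_1}{\lambda_1-\lambda_i}\ge\frac{f_i}{\lambda_1}.$$
Taking $B=\nabla_1\tau$ and using the Codazzi equations, we obtain
$$-F''[\nabla_1\tau,\nabla_1\tau]\ge\frac1{\lambda_1}\Big(F^{11}\tau_{111}^2+2\sum_{i>1}F^{ii}\tau_{11i}^2\Big).$$
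Now differentiate (2) twice, and use (5) and $s_{11}=\lambda_1-s$. This gives
$$\sum_iF^{ii}\tau_{11ii}\ge\lambda_1\mathcal F-k+(\log\phi)_{11}-\alpha\frac{\lambda_1}s+\alpha+\alpha\frac{s_1^2}{s^2}+\frac{\lambda_1}{\eta^2}\Big(F^{11}\eta_1^2+2\sum_{i>1}F^{ii}\eta_i^2\Big).$$
Substituting into (13) gives (10).

(b) By (6), $\mu$ is an eigenvector of $\tau$. Maximality gives $\tau_{11\mu}/\lambda_1+\eta_\mu/\eta\ge0$. If $\tau_{\mu\mu}<\lambda_1$, then $e_1$ is tangential, and (6) gives (11). Otherwise take $e_1=\mu$. Differentiating (2) in the direction $\mu$ and using (6), we get
$$P_1\frac{\tau_{\mu\mu\mu}}{\lambda_1}+\cot\theta\,(\lambda_1\mathcal F-k)=(\log\phi)_\mu-\alpha\cot\theta.$$
This gives (12). ∎

## 5. Proof of Theorem 2

Let $\Lambda=\max_D\lambda_1$. It suffices to prove
$$T\lesssim1,\qquad\Lambda\lesssim1. \tag{14}$$
Indeed, Corollary 6(a) then gives $s\approx1$, and $\kappa_1^{k-1}\kappa_n\le\sigma_k(\kappa)\lesssim1$ bounds $\kappa_n$.

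Apply Lemma 7 with $\eta=1$, for which (11) is impossible. At a maximum point of $\lambda_1$ we obtain
$$\Lambda\mathcal F\le C+\alpha_+\frac\Lambda s+\alpha_-\frac{|\nabla s|^2}{s^2}, \tag{15}$$
where $\alpha_\pm=\max(\pm\alpha,0)$.

### 5.1. Exponents near $p=1$

Suppose $|\alpha|\le1/2$. By Corollary 6(a) and Lemma 5, we have $1\lesssim s\lesssim R\lesssim\sqrt\Lambda$. Then (4) and (15) give $\Lambda\lesssim1+\alpha\Lambda$ if $\alpha\ge0$, and $\Lambda\lesssim R+|\alpha|R^2$ if $\alpha<0$. In both cases
$$\Lambda\le C\big(\sqrt\Lambda+|\alpha|\Lambda\big).$$
So there is $\alpha_0\in(0,1/2]$, depending only on the data, such that (14) holds whenever $|\alpha|\le\alpha_0$.

### 5.2. The main case: $\alpha_0\le\alpha\le k-\delta$

Put
$$M=\max_D(s\lambda_1),\qquad N=\frac M{rR}.$$
Lemma 5 gives $M\gtrsim R^2$, that is, $T\lesssim N$. We shall prove $N\lesssim1$. This gives $T\lesssim1$, then $r\approx R\approx1$ by Corollary 6(a), and then (14).

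**Step 1: an interior corrector.** Define
$$h=\sum_{j=2}^{n+1}h^{(j)},\qquad h^{(j)}(x)=\Big(r^2|x|^2+a_j^2\sum_{i\le j}x_i^2\Big)^{1/2}.$$
We claim that
$$0<h\lesssim s,\qquad|\nabla h|\lesssim R,\qquad h_\mu\le\cot\theta\,h\ \text{ on }\partial D, \tag{16}$$
$$Lh\ge r\mathcal F,\qquad Lh\gtrsim(1+\log T)^{1/k}\,\frac sR. \tag{17}$$

Each $h^{(j)}$ is the support function of an ellipsoid with semiaxes at most $\sqrt2R$, and $h^{(j)}\le\sqrt2|Ax|$. Write $x=(\sin\vartheta\,\omega,\cos\vartheta)$, so that $\mu=\partial_\vartheta$. For $j\le n$, the function $h^{(j)}$ has the form $(r^2+c(\omega)\sin^2\vartheta)^{1/2}$ with $c(\omega)\ge0$, while $h^{(n+1)}$ is constant. These facts give (16).

Let $\xi$ be a unit vector in $\operatorname{span}(E_1,\dots,E_j)\cap x^\perp$, a space of dimension at least $j-1$. Then
$$\tau[h](\xi,\xi)\ge\tau[h^{(j)}](\xi,\xi)=\frac{r^2+a_j^2}{h^{(j)}}\ge a_j.$$
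So the $(j-1)$-th largest eigenvalue of $\tau[h]$ is at least $a_j$. In particular $\tau[h]\ge rg$, which gives $Lh\ge r\mathcal F$.

Moreover, by Hadamard's inequality and interlacing, any $k$ diagonal entries of $\tau[h]$ in an orthonormal frame have product at least $b_1\cdots b_k$. By (3), the arithmetic–geometric mean inequality and Corollary 6(b),
$$Lh\gtrsim\sum_{i>n-k}\kappa_i\,\tau[h]_{ii}\gtrsim\big(\sigma_k(\kappa)\,b_1\cdots b_k\big)^{1/k}\gtrsim(s/R)^{\alpha/k}(1+\log T)^{1/k}.$$
Since $\alpha\le k$ and $s\lesssim R$, this proves (17).

**Step 2: a boundary corrector.** In the closed case put $\chi=0$. In the capillary case let
$$q(x)=\frac{|Ax|^2}{x_{n+1}}.$$
This function is convex and $1$-homogeneous on $\{x_{n+1}>0\}$, so $Lq\ge0$. On $D$ we have $q\approx s^2$ and $|\nabla q|\lesssim Rs$. Fix $C_*$ such that $C_*\sin\theta\,q\ge5\cot\theta\,s^2$, and set
$$\chi=C_*\,\frac{wq}{M}.$$
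Since $F^{ii}w_i=P_i\langle e_i,E_{n+1}\rangle$, (8) gives
$$L(wq)=q\,\mathcal Lw+2\sum_iP_i\langle e_i,E_{n+1}\rangle q_i+w\,Lq\ge-CRs.$$
Using also $|\nabla w|\le\lambda_1\le M/s$ and $M\gtrsim R^2$, we obtain
$$0\le\chi\lesssim\frac sN,\qquad|\nabla\chi|\lesssim s,\qquad L\chi\ge-C\frac{Rs}M, \tag{18}$$
$$\chi=0,\qquad\chi_\mu\le-5\cot\theta\,\frac{s^2\tau_{\mu\mu}}M\quad\text{on }\partial D. \tag{19}$$

**Step 3: the test function.** Let
$$\eta=s+\varepsilon h+\chi.$$
The number $\varepsilon$ will be fixed at the end, and until then no constant depends on it. By (16) and (18), there are $\varepsilon_0\in(0,1)$ and $N_0$, depending only on the data, such that
$$s\le\eta\le\Big(1+\frac\delta{2k}\Big)s\le2s$$
whenever $0<\varepsilon\le\varepsilon_0$ and $N\ge N_0$. We may assume both conditions. In particular $\alpha\eta/s\le k-\delta/2$.

Let $x_0$ be a maximum point of $\eta\lambda_1$. Then $\eta\lambda_1\ge M$ at $x_0$. The remaining computations are made at $x_0$.

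**Step 4: a boundary maximum.** Suppose $x_0\in\partial D$. By (16) and (19),
$$\frac{\eta_\mu}\eta\le\cot\theta\Big(1-\frac{5s^2\tau_{\mu\mu}}{M\eta}\Big).$$
If (11) held, we would get $5s^2\le M\eta/\lambda_1\le\eta^2\le4s^2$, which is absurd. So (12) holds, and $\lambda_1\mathcal F\lesssim1$. By (4),
$$M\lesssim s^{1-\alpha/k}\lesssim R^{1-\alpha/k}.$$
Corollary 6(b) gives $1\lesssim rR^{k-1+\alpha}$, that is, $R^{-\alpha/k}\lesssim RT^{-1/k}$. Hence $R^2\lesssim M\lesssim R^2T^{-1/k}$. It follows that $T\lesssim1$ and $N\lesssim1$.

**Step 5: an interior maximum.** Suppose $x_0$ is interior. Multiply (10) by $\eta/\lambda_1$. Since $\eta\ge s$ and $\alpha>0$, we get
$$k+\varepsilon Lh+L\chi\le\frac{\alpha\eta}s+\frac{C\eta^2+P_1\eta_1^2-\alpha s_1^2}{\eta\lambda_1}.$$
Therefore
$$\frac\delta2+\varepsilon Lh\le C\frac{Rs}M+\frac{(P_1\eta_1^2-\alpha s_1^2)_+}M. \tag{20}$$
The right side is at most $CR^2/M$. Since $M\gtrsim R^2$, we conclude that
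$$M\approx R^2,\qquad N\approx T,\qquad\varepsilon Lh\lesssim1. \tag{21}$$

We claim that either $T\lesssim\varepsilon^{1-k}$ or
$$P_1\le(1-1/n)\,\alpha. \tag{22}$$
If $\alpha\ge1$, then (22) follows from $P_1\le k/n\le1-1/n$. If $\alpha<1$, then $r\approx1$ by Corollary 6(a), so $\sigma_k(\kappa)\gtrsim1$. By (4), (17) and (21), we have $\kappa_n\lesssim1/\varepsilon$ and $\kappa_1\le\eta/M\lesssim1/T$. Hence
$$P_1\lesssim\kappa_1\kappa_n^{k-1}\lesssim\varepsilon^{1-k}/T.$$
So either $T\lesssim\varepsilon^{1-k}$, or $P_1\le\alpha_0/2$, which implies (22). This proves the claim.

Assume (22). The inequality $(1-\frac1n)(a+b)^2\le a^2+(n-1)b^2$, together with (16) and (18), gives
$$P_1\eta_1^2-\alpha s_1^2\le\alpha(n-1)(\eta_1-s_1)^2\lesssim\varepsilon^2R^2+s^2.$$
Insert this, (17) and (21) into (20):
$$\frac\delta2+c\,\varepsilon\,(1+\log T)^{1/k}\frac sR\le C\frac sR+C\varepsilon^2.$$
Now fix $\varepsilon\le\varepsilon_0$, depending only on the data, such that $C\varepsilon^2\le\delta/2$. Cancelling $s/R$ gives $(1+\log T)^{1/k}\le C/(c\varepsilon)$.

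In either alternative of the claim, $T\lesssim1$. By (21), $N\lesssim1$.

### 5.3. The case $-k+\delta\le\alpha\le-\alpha_0$

Here we follow the strategy of [HI24, HI26, Gu], in which a weighted gradient estimate prevents collapse. We give a short proof that does not use evenness.

By Corollary 6(a), $r\approx1$. Let $\gamma=|\alpha|/k\in[\alpha_0/k,1)$ and $\Phi=|X|^2/s^\gamma$. We claim that
$$\Phi\lesssim R^{2-\gamma}. \tag{23}$$
By (7), $\mathcal L|X|^2\ge2|\alpha||X|^2/s-C|X|$. At an interior maximum of $\Phi$ we therefore have
$$0\ge\mathcal L\log\Phi\ge\frac{2|\alpha|-\gamma k}s-\frac C{|X|}+\gamma\mathcal F+\gamma(1-\gamma)\sum_iF^{ii}\frac{s_i^2}{s^2}\ge\frac{|\alpha|}s-\frac C{|X|}.$$
So $|X|\lesssim s$ there, and (23) follows.

For a boundary maximum, note that $\mathcal Lx_{n+1}=-x_{n+1}\mathcal F\le-cR^{-\gamma}$. By (8) and the maximum principle, $w\le CR^\gamma(x_{n+1}-\cos\theta)$. Hence $\tau_{\mu\mu}\lesssim R^\gamma$ on $\partial D$. The inequality $\Phi_\mu\ge0$ reads $\gamma|X|^2\le2s\tau_{\mu\mu}$. Thus
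$$\Phi\lesssim s^{1-\gamma}R^\gamma\lesssim R\lesssim R^{2-\gamma},$$
which proves (23).

The convex function $v(t)=h_K(tE_1+E_{n+1})$ satisfies $v(0)\le C_1r$ and $v(t)\ge Rt$. Put $t_0=2C_1/T$. If the direction of $t_0E_1+E_{n+1}$ is not interior to $D$, then $T\lesssim1$. Otherwise, in that direction we have $s\lesssim r$ and
$$\langle X,E_1\rangle=v'(t_0)\ge\frac{v(t_0)-v(0)}{t_0}\ge\frac R2.$$
Then (23) gives $T^\gamma\lesssim1$. So $T\lesssim1$ in either case, and (15) gives $\Lambda\lesssim1$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 1

Let $\ell=1-\cos\theta\,x_{n+1}$ in the capillary case, and $\ell=1$ in the closed case. Then $\tau[\ell]=g$, and $\ell$ satisfies the boundary condition.

Let $\mathcal X$ be the space of $\Gamma$-invariant functions in $C^{2,1/2}(D)$ that satisfy the boundary condition. Let $\mathcal Y$ be the space of $\Gamma$-invariant functions in $C^{0,1/2}(D)$. On the open set $\mathcal O=\{s\in\mathcal X:s>0,\ \tau[s]>0\}$ define, for $0\le t\le1$,
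$$\mathcal N_t(s)=F(\tau[s])+t\alpha\log s-t\log\phi+(1-t)\log\tbinom nk\in\mathcal Y.$$

If $u\in\mathcal X$ and $\tau[u]=0$, then $u=0$. Indeed, $u$ is linear. In the capillary case the boundary condition removes its vertical component, and invariance removes the rest.

**Fredholm property.** The linearization of $\mathcal N_t$ is elliptic and commutes with $\Gamma$. The substitution $u=\ell v$ turns the boundary condition into $v_\mu=0$. By Schauder theory [GT, Chapter 6], the linearization minus a large constant is an isomorphism $\mathcal X\to\mathcal Y$. So the linearization is Fredholm of index $0$.

**Compactness.** Zeros of $\mathcal N_t$ are smooth by elliptic regularity. Theorem 2 applies to them uniformly in $t$. Thus they are bounded in $C^2$ and stay away from $\partial\mathcal O$, and the equation is concave and uniformly elliptic along them. For such equations with a smooth linear oblique boundary condition, a $C^2$ bound implies a global $C^{2,\beta}$ bound for some $\beta>0$. This is the Evans–Krylov theorem together with its boundary version [LT]. Schauder estimates then bound all derivatives. Hence the zero set of $\mathcal N$ is compact in $[0,1]\times\mathcal O$.

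**Uniqueness at $t=0$.** Let $\mathcal N_0(s)=0$, so that $\sigma_k(\kappa)=\binom nk$. At a maximum point of $\lambda_1$, Lemma 7 with $\eta=1$ gives
$$\sum_iP_i\frac{\lambda_1}{\lambda_i}=\lambda_1\mathcal F\le k=\sum_iP_i.$$
So all radii are equal there, and by the equation they equal $1$. Hence $\tau\le g$ everywhere, and the equation forces $\tau=g$. Thus $s=\ell$.

**Nondegeneracy at $t=0$.** The linearization at $\ell$ is $u\mapsto\frac kn\operatorname{tr}\tau[u]$. Let $u$ be in its kernel, so that $u$ is smooth, and put $B=\tau[u]$. Since $\operatorname{tr}B=0$, (5) gives $\Delta B=nB$. On $\partial D$, in a frame diagonalizing $B$, (6) gives
$$\tfrac12\nabla_\mu|B|^2=-\cot\theta\sum_a(B_{\mu\mu}-B_{aa})^2\le0.$$
Integrating $\frac12\Delta|B|^2=|\nabla B|^2+n|B|^2$ yields $B=0$, so $u=0$. The linearization is therefore invertible.

**Conclusion.** We use the mod 2 degree argument of [Sm]. Suppose $\mathcal N_1$ has no zero. Fredholm maps are locally proper, so $\mathcal N$ is proper on a closed neighbourhood $W$ of its compact zero set. By the Sard–Smale theorem, $\mathcal N|_W$ has regular values $y$ arbitrarily close to $0$.

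For such $y$ small enough, $\mathcal N^{-1}(y)\cap W$ is a compact one-dimensional manifold. It meets neither $\{t=1\}$ nor the relative boundary of $W$. By properness and the inverse function theorem, it meets $\{t=0\}$ exactly once, and transversally. A compact one-dimensional manifold cannot have exactly one boundary point. So $\mathcal N_1$ has a zero, which is the required solution. ∎

## 7. Proof of Theorem 3

Write $c_0=\binom{n-1}k>0$ and $c_1=\binom{n-1}{k-1}$.

**Part 1.** Let $s_j=(\ell^2+j^2x_1^2)^{1/2}$. This function is even. It satisfies the boundary condition because $\ell$ and $x_1$ do. With $\zeta=\ell\,dx_1-x_1\,d\ell$, the chain rule gives
$$\tau[s_j]=\frac\ell{s_j}\,g+\frac{j^2}{s_j^3}\,\zeta\otimes\zeta>0.$$
So $s_j$ solves (1) with $p=1-k$ and
$$\frac1{\phi_j}=c_0\ell^{-k}+c_1\ell^{1-k}\frac{\rho_j}{\ell\rho_j+|\zeta|^2},\qquad\rho_j=x_1^2+\frac{\ell^2}{j^2}.$$
The limiting denominator $\ell x_1^2+|\zeta|^2$ is positive, since $|\zeta|=\ell$ where $x_1=0$. Hence $\phi_j$ converges smoothly to a positive function, while $\max s_j\to\infty$.

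**Part 2.** Take $1/\phi=c_0+c_1x_1^2$, and suppose that $s$ is an invariant solution. Then $s^2=U(t)$, where $t=x_1^2$ and $U$ is smooth on $[0,1]$. Put
$$Y=U-tU',\qquad Z=U+(1-t)U',$$
so that $Y'=-tU''$, $Z'=(1-t)U''$ and $U=tZ+(1-t)Y$. The eigenvalues of $s\tau$ are $Y$, with multiplicity $n-1$, and
$$Q=2t(1-t)U''+YZ/U.$$
Thus $Y,Q>0$. Also $Z>0$: we have $Z(0)=Q(0)$, and for $x_1>0$ we have $Z=s\langle X,E_1\rangle/x_1$, which is positive by symmetry and strict convexity.

The equation is $c_0Y^{-k}+c_1Y^{1-k}/Q=c_0+c_1t$. It can be rewritten as
$$\Theta(t,Y,Z):=(c_0+c_1t)(Y^{-k}-1)+\frac{c_1(1-t)Y^{1-k}}{Z}=\psi\,t(1-t)U'',$$
where $\psi=2c_1UY^{-k}/(ZQ)>0$. In particular $Y(1)=1$. Wherever $\Theta=0$ and $t<1$, we have $Y>1$, and the partial derivatives $\Theta_t$ and $\Theta_Z$ are negative. This applies at $t=0$.

Differentiating the equation at $t=0$ gives $(\psi-\Theta_Z)U''(0)=\Theta_t$, so $U''(0)<0$. Suppose $U''$ has a first zero $t_0\in(0,1)$. There $Y'=Z'=0$, so the total derivative of $\Theta$ equals $\Theta_t<0$. This is impossible, since $\Theta$ is negative on $(0,t_0)$ and vanishes at $t_0$. Hence $U''<0$ on $[0,1)$, and $Y(1)\ge Y(0)>1$. This contradicts $Y(1)=1$.

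**Part 3.** Let $\Sigma$ be any strictly convex $\theta$-capillary hypersurface, with body $K$ and base $\Omega$. Put
$$m_0=\inf_{\{\nu_{n+1}>0\}}\sigma_k(\kappa),\qquad m_1=\max_{\partial\Sigma}\sigma_k(\kappa).$$
We show that
$$m_0\le C(n,\theta)\,m_1. \tag{24}$$
Let $a_1\ge\dots\ge a_n$ be the semiaxes of the John ellipsoid of $\Omega$.

The identities (6) hold for every $\theta\in(0,\pi)$. They show that the principal radii of $\partial\Omega$ are $\sin\theta$ times $n-1$ of the principal radii of $\Sigma$. Project $\Omega$ onto the span of its $k+1$ shortest axes, which is possible because $k<n$. As in Lemma 5, the surface area measure of the projection has density at least $\sin^k\theta/m_1$. Cauchy's projection formula, applied along the longest of these $k+1$ axes, gives
$$a_{n-k+1}\cdots a_n\ge c/m_1.$$

For $z\in\operatorname{int}\Omega$, let $\mathbf n(z)$ be the horizontal part of the outer unit normal at the highest point of $K$ above $z$. At that point $\nu_{n+1}>0$, and the eigenvalues of $D\mathbf n$ are the principal curvatures. For $t>0$ the map $z\mapsto z+t\mathbf n(z)$ is injective, because the upper boundary of the parallel body $K+tB^{n+1}$ is a graph. Hence
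$$t^km_0|\Omega|\le\int_\Omega\det(I+tD\mathbf n)\le|\Omega+tB^n|\le C\prod_{i=1}^n(a_i+t).$$
Taking $t=a_{n-k+1}$ gives $m_0\le C/(a_{n-k+1}\cdots a_n)$. This proves (24).

For $\theta>\pi/2$, the boundary of the cap of normals is disjoint from the closed upper hemisphere. Choose a smooth, positive, rotationally symmetric $\phi$ that equals $1$ on that hemisphere and exceeds $C(n,\theta)$ on the boundary of the cap. By (24), no solution exists. ∎
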